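# A short proof of Beauville's theorem on $p$-elementary subgroups of the Cremona group

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix an algebraically closed field $k$ and a prime $p\ne\operatorname{char}(k)$, and write $\mathrm{Cr}_k$ for the group of birational self-maps of $\mathbb P^2_k$. A group acting faithfully on a rational surface defines a conjugacy class of subgroups of $\mathrm{Cr}_k$. Beauville [B1] determined the largest $r$ for which $(\mathbb Z/p)^r$ embeds in $\mathrm{Cr}_k$, and described the subgroups of that rank. This note gives a simpler proof of his result, in the following form. We denote by $T_n[p]\cong(\mathbb Z/p)^n$ the group of automorphisms of $\mathbb P^n$ which multiply the coordinates by $p$-th roots of unity.

**Theorem.–** *Let $G\subset \mathrm{Cr}_k$ be isomorphic to $(\mathbb Z/p)^r$.*

a) *For $p\ge5$ we have $r\le2$. When $r=2$, the group $G$ is conjugate to $T_2[p]$ acting on $\mathbb P^2$.*

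b) *For $p=3$ we have $r\le 3$. When $r=3$, the group $G$ is conjugate to $T_3[3]$ acting on the cubic $X_0^3+\dots+X_3^3=0$.*

c) *For $p=2$ we have $r\le4$. When $r=4$, the group $G$ is conjugate to one of the following:*

c₁) *the group generated by $x\mapsto -x$, $x\mapsto x^{-1}$ and the sign changes of the $X_i$, acting on the surface*
$$P_0(x)X_0^2+P_1(x)X_1^2+P_2(x)X_2^2=0\quad\text{in }\ \mathbb G_m\times\mathbb P^2,$$
*where $P_i(x)=\prod_{a\in I_i}(x^2+x^{-2}-a)$, and $I_0,I_1,I_2$ are disjoint finite subsets of $k\smallsetminus\{2,-2\}$;*

c₂) *the group $T_4[2]$ acting on a surface $\sum X_i^2=\sum\lambda_iX_i^2=0$ in $\mathbb P^4$, with $\lambda_0,\dots,\lambda_4\in k$ distinct.*

One point differs from the statement in the arXiv version of [B1]. The family c₁) given there is the case $I_0=I_1=\varnothing$ of the one above, and **with that restriction the statement is false**: Proposition 4.2 determines exactly which groups it misses. I claim no novelty for the correction. The relevant subgroups of $PGL_2(k(x))$ are described in [B2, Thm. 4.2], and the larger family appears in other coordinates in [E, Thm. A]. As I recall it is also in the journal version of [B1], which I have not been able to consult.

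As usual, $G$ acts either on a conic bundle or on a del Pezzo surface, and most of the work lies in the second case. The proof in [B1] runs through the classification of del Pezzo surfaces. It uses their automorphism groups, the orders of the Weyl groups, the double covers in degrees 1 and 2, and the 27 lines. The wider classifications [Bl], [D-I] and [E] also proceed degree by degree.

None of this is needed here. One argument, the same for all $p$, shows that exactly $r+1$ curves are fixed pointwise by nontrivial elements of $G$, and that these curves are linearly equivalent. Their equations are the coordinates $X_0,\dots,X_r$ of a), b) and c₂).

In §1 we prove the bound on $r$. The argument is that of Kollár and Zhuang [K-Z, §3], which builds on [H] and [X]; for surfaces it takes a few lines, and we give it in full. In §2 we treat conic bundles. We use Hilbert's Theorem 90 as in [B1], but apply it to a vector space, which removes the cocycle computations. In §3 we treat del Pezzo surfaces. The Hurwitz formula already appears in [B1, Lemma 3.7], to exclude degrees 1 and 2, and our last step is the familiar description of Kummer covers of the plane branched along lines (see [Hi], [H-H-L]). What I believe to be new is Proposition 3.2, which replaces the case analysis. The proof ends with §3; in §4 we compare the different forms of c₁).

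## 1. Preliminaries, and the bound on the rank

**(1.1)** We start from the same general result as [B1] (see [dF-E, Thm. 1.4], [M] and [I]). *A finite subgroup of $\mathrm{Cr}_k$ is conjugate to a group $G$ of automorphisms of a smooth projective rational surface $S$ such that either*

(A) *there is a morphism $S\to\mathbb P^1$, equivariant for some action of $G$ on $\mathbb P^1$, whose generic fibre is a smooth conic; or*

(B) *$-K_S$ is ample and $\operatorname{Pic}(S)^G\cong\mathbb Z$.*

We fix such a pair, with $G\cong(\mathbb Z/p)^r$. Everything else we use is textbook material. Note that every linear representation of $G$ over a field containing $k$ is spanned by eigenvectors.

**(1.2)** At a point $s\in S$, choose local coordinates $z,w$ which are eigenvectors for the stabilizer $G_s$. An element fixing both acts trivially on the completed local ring, hence on $S$. Thus $G_s\subset\mu_p\times\mu_p$. Near $s$, the fixed locus of $(\alpha,\beta)\in G_s$ is given by $(\alpha-1)z=(\beta-1)w=0$. In particular, the fixed locus of each element of $G$ is smooth.

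Call *mirror* an irreducible curve fixed pointwise by some $g\neq1$ in $G$. There are finitely many mirrors. The only candidates through $s$ are $z=0$ and $w=0$; they are mirrors when $G_s$ contains $\mu_p\times1$ and $1\times\mu_p$ respectively. Therefore:

- A mirror $R$ is smooth. The subgroup $G_R$ fixing it pointwise has order $p$, and acts on the conormal bundle of $R$ by a faithful character.
- At most two mirrors pass through $s$. There are two if and only if $|G_s|=p^2$, and then they are transversal.

**Lemma 1.3.–** *Suppose that $N$ divides the cardinality of every $G$-orbit in $S$. Then $N$ divides the intersection number of any two invariant divisors, and $N$ divides $12$.*

*Proof*: Every invariant $0$-cycle has degree divisible by $N$. Let $D,D'$ be invariant divisors. By linearity we may assume that $D'$ is a reduced curve whose components are permuted transitively. The group $G$ acts on the pull-back of $\mathcal O_S(D)$ to the normalization of $D'$. Choose an eigenvector in the space of rational sections of this line bundle; by transitivity it is nonzero on each component. Its divisor gives an invariant $0$-cycle of degree $D\cdot D'$ on $S$. This proves the first assertion.

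Since $k(S)$ is separable over $k(S)^G$, there are invariant rational functions $f,h$ with $df\wedge dh\ne0$. The divisor $K$ of this form is an invariant canonical divisor. Let $D$ be the divisor of zeros and poles of $df$, so that $df$ is a section of $\Omega^1_S(-D)$ with finite zero scheme $Z$. Both $D$ and $Z$ are invariant, and
$$\deg Z=c_2(S)-K\cdot D+D^2 .$$
Hence $N$ divides both $K^2$ and $c_2(S)$. Their sum is $12$ by Noether's formula. ∎

Put $r_2=4$, $r_3=3$, and $r_p=2$ for $p\geq5$. Then $p^{r_p-2}$ is the largest power of $p$ dividing $12$.

**Corollary 1.4.–** *We have $r\le r_p$. If $r=r_p$, there are at least two mirrors.*

*Proof*: We may assume $r\ge2$. Stabilizers have order at most $p^2$, so the lemma applies with $N=p^{r-2}$ and gives $r\le r_p$. If $r=r_p$, then $p^{r-1}$ does not divide $12$. By the lemma some stabilizer has order $p^2$, and we conclude by (1.2). ∎

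From now on we assume $r=r_p$.

## 2. Conic bundles

Let $V$ be the group of the four homographies $z\mapsto\pm z^{\pm1}$, and let $\mu_p$ act on $\mathbb P^1$ by homotheties.

**Lemma 2.1.–** *Let $\Omega\supset k$ be an algebraically closed field. A nontrivial $p$-elementary subgroup of $PGL_2(\Omega)$ is conjugate to $\mu_p$, or else $p=2$ and it is conjugate to $V$.*

*Proof*: After diagonalizing one element we may assume that the subgroup contains $\mu_p$. Being abelian, it preserves $\{0,\infty\}$, and its elements fixing both points form $\mu_p$. Any other element is an involution $z\mapsto\lambda/z$. If there is one, then $p=2$, and we rescale $z$ to get $\lambda=1$. ∎

**Proposition 2.2.–** *In case* (A) *we have $p\neq3$, and $G$ is conjugate to the group in* a) *or to a group of type* c₁).

*Proof*: Let $F=k(x)$ be the function field of the base, and $C$ the generic fibre. Write $G=G'\times G''$, where $G'$ is the kernel of the action on the base. Then $G'$ acts faithfully on $C_{\overline F}\cong\mathbb P^1_{\overline F}$, and $G''$ acts faithfully on the base. Since $r=r_p$, Lemma 2.1 excludes $p=3$. It also shows that, in suitable coordinates $z$ on $C_{\overline F}$ and $x$ on the base, both groups act as $\mu_p$ if $p\ge5$, and as $V$ if $p=2$.

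The $F$-vector space $W=H^0(C,T_{C/F})$ has dimension $3$ and embeds $C$ as a plane conic. The group $G'$ acts linearly on $W$, and $G''$ acts semi-linearly. Put $F_0=F^{G''}$. By Galois descent (Hilbert's Theorem 90) we have $W=F\otimes_{F_0}W^{G''}$. Since $G'$ commutes with $G''$, it acts on the $F_0$-vector space $W^{G''}$, where we can diagonalize it. Thus *$W$ has a basis $X_0,X_1,X_2$ of eigenvectors for $G'$ which are fixed by $G''$.*

Suppose $p\ge5$. Over $\overline F$, the vector fields $\partial_z,\ z\partial_z,\ z^2\partial_z$ are eigenvectors for three distinct characters of $G'$. After renumbering, they are therefore proportional to $X_0,X_1,X_2$. The function $y=X_1/X_0$ is then proportional to $z$, so it has degree $1$ on $C$, and $k(S)=k(x,y)$. In these coordinates $G$ consists of the maps $(x,y)\mapsto(\alpha x,\beta y)$ with $\alpha,\beta\in\mu_p$. This is a).

Suppose $p=2$. The group $G'$ has order $4$, so it is the whole group of sign changes of $\mathbb P^2_F$. A quadratic form preserved up to a scalar by these is either diagonal or a multiple of some $X_iX_j$. Hence the smooth conic $C$ has a unique equation $\sum a_iX_i^2=0$ with $a_0=1$. By uniqueness the $a_i$ lie in $F_0=k(u)$, where $u=x^2+x^{-2}$. The group $G$ is generated by the sign changes and by $V$ acting on $x$ alone.

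It remains to normalize the $a_i$. This description of $G$ is unchanged if we multiply one $X_i$ by an element of $k(u)^*$, or by $x\pm x^{-1}$, on which $V$ acts by signs. Since $(x\pm x^{-1})^2=u\pm2$, we may assume $a_i=\prod_{a\in I_i}(u-a)$ with $I_i\subset k\smallsetminus\{2,-2\}$. If some $a$ lies in two or three of the $I_i$, multiply the equation by $u-a$ and remove the squares; then $a$ lies in at most one of them. This gives c₁). ∎

## 3. Del Pezzo surfaces

**(3.1)** We now assume (B), and put $q=p^{r-2}$. The group $\operatorname{Pic}(S)^G$ has an ample generator $H$. Every invariant curve is linearly equivalent to a positive multiple of $H$, so it is ample, and therefore connected.

The union of the curves fixed pointwise by a given $g\ne1$ is invariant, because $G$ is abelian, and it is smooth by (1.2). If nonempty, it is thus irreducible. So *every mirror is invariant and ample.*

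**Proposition 3.2.–** *There are exactly $r+1$ mirrors. They are linearly equivalent, with self-intersection $q$.*

*Proof*: Number the mirrors $R_0,\dots,R_m$ by increasing degree with respect to $H$; we have $m\ge1$ by Corollary 1.4. Put $R=R_0$. By Lemma 1.3 we can write $R\cdot R_j=qn_j$, with integers
$$1\le n_0\le n_1\le\dots\le n_m .$$

The group $\Gamma=G/G_R$, of order $pq$, acts faithfully on $R$. By (1.2), the points of $R$ with nontrivial stabilizer in $\Gamma$ are those of the disjoint sets $R\cap R_j$, for $j\geq1$. The set $R\cap R_j$ consists of $n_j$ orbits of $q$ points, and the stabilizer of these points is the image of $G_{R_j}$. We draw two conclusions from the covering $R\to R/\Gamma$.

*An inequality.* Let $\gamma$ be the genus of $R/\Gamma$. The adjunction and Hurwitz formulas give
$$qn_0+K_S\cdot R=pq(2\gamma-2)+(p-1)\,q\,(n_1+\dots+n_m).$$
Since $K_S\cdot R<0$ and $n_0\le n_1$, this forces $\gamma=0$ and
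$$(p-1)(n_1+\dots+n_m)-n_0<2p. \tag{1}$$
In particular
$$\bigl((p-1)m-1\bigr)\,n_1<2p. \tag{2}$$

*A congruence.* Fix a primitive $p$-th root of unity $\zeta$. For $j\ge1$, let $g_j$ be the element of $G_{R_j}$ which acts by $\zeta$ on the conormal bundle of $R_j$. To a character $\chi$ of $\Gamma$ we associate the vector $e=(e_1,\dots,e_m)\in\mathbb F_p^m$ defined by $\chi(g_j)=\zeta^{e_j}$. This linear map is injective: a nontrivial $\chi$ with $e=0$ would give a connected unramified covering $R/\ker\chi$ of $R/\Gamma\cong\mathbb P^1$, of degree $p$.

By Kummer theory there is an eigenvector $f\in k(R)^*$ with character $\chi$. Its divisor is invariant, and its order at each point of $R\cap R_j$ is congruent to $e_j$ modulo $p$. The remaining orbits in $R$ have $pq$ points, so
$$0=\deg\operatorname{div}(f)\equiv q\,(n_1e_1+\dots+n_me_m)\pmod{pq}.$$
Thus *the kernel of the linear form $\ell(e)=\sum n_je_j$ on $\mathbb F_p^m$ has dimension at least $r-1$.*

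*Conclusion.* For every $p$, the number $r=r_p$ satisfies
$$(p-1)(r-1)\ge3,\qquad (p-1)\,r\ge p+1,\qquad r=\left\lfloor \tfrac{2p}{p-1}\right\rfloor .$$
We use these three facts in turn. Since $m\ge r-1$, inequality (2) gives $n_1<p$. Hence $\ell\ne0$, and so $m\ge r$. Now (2) gives $n_1=1$, and so $n_0=1$. Finally (1) becomes $(p-1)(n_1+\dots+n_m)\le 2p$, that is, $n_1+\dots+n_m\le r$.

Therefore $m=r$, and all the $n_j$ are equal to $1$. The $R_j$ are then the same multiple of $H$, and $R^2=q$. ∎

**Proposition 3.3.–** *In case* (B), *the group $G$ is conjugate to one of the groups in* a), b), c₂).

*Proof*: Let $X_0,\dots,X_r$ be sections of $\mathcal O_S(R_0)$ with divisors $R_0,\dots,R_r$. No three of them vanish at the same point, so we have morphisms
$$\psi=(X_0:\dots:X_r):S\to\mathbb P^r\qquad\text{and}\qquad\varphi=(X_0^p:X_1^p:X_2^p):S\to\mathbb P^2 .$$

For $1\le j\le r$, the function $x_j=X_j/X_0$ has an invariant divisor, so it is an eigenvector for $G$. The element $g_j$ multiplies $x_j$ by $\zeta$. It fixes $x_i$ for $i\ne j$, because $x_i$ restricts to a nonzero rational function on $R_j$. Hence the homomorphism $G\to\mu_p^r$ given by the action on $x_1,\dots,x_r$ is surjective, and therefore bijective. In other words, $\psi$ is equivariant for an isomorphism $G\cong T_r[p]$.

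The morphism $\varphi$ is $G$-invariant. It is finite because $R_0$ is ample, and its degree is $(pR_0)^2=p^r=|G|$. Therefore
$$k(S)^G=k(x_1^p,x_2^p).$$
The field $k(x_1,\dots,x_r)$ contains $k(S)^G$, and no $g\neq1$ acts trivially on it. By Galois theory it equals $k(S)$, so $\psi$ is birational onto its image.

Let us find this image. Write $x_j^p=\varphi^*h_j$ with $h_j\in k(\mathbb P^2)$, and let $L$ be the line at infinity, so that $\varphi^*L=pR_0$. The divisor $\operatorname{div}(h_j)+L$ pulls back to $pR_j$, hence is effective. Thus $h_j$ is a polynomial of degree at most $1$, and $X_j^p$ is a linear combination of $X_0^p,X_1^p,X_2^p$.

The space $\Lambda$ of linear relations $\sum c_jX_j^p=0$ therefore has dimension $r-2$. A nonzero relation has at least four nonzero coefficients, because any two mirrors meet, and no third one passes through their common points.

- If $p\ge5$, then $r=2$ and $\psi(S)=\mathbb P^2$.
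- If $p=3$, then $\Lambda$ is spanned by one relation with four nonzero coefficients. After rescaling the $X_j$ it reads $\sum X_j^3=0$.
- If $p=2$, then $\Lambda$ is a plane in $k^5$, and no nonzero element of $\Lambda$ has two zero coordinates. In particular no coordinate vanishes identically on $\Lambda$. After rescaling the $X_j$, it therefore has a basis $(1,\dots,1)$, $(\lambda_0,\dots,\lambda_4)$. The $\lambda_j$ are distinct, since otherwise a combination of these two vectors would have two zero coordinates.

In the last two cases the relations define a smooth complete intersection surface. It is irreducible and contains $\psi(S)$, so it equals $\psi(S)$. ∎

The Theorem follows from (1.1), Corollary 1.4, and Propositions 2.2 and 3.3.

## 4. The subgroups of type c₁)

**(4.1)** In this section $p=2$. The surfaces in c₁) are rational by Tsen's theorem, so every triple $(I_0,I_1,I_2)$ does give a subgroup $(\mathbb Z/2)^4$ of $\mathrm{Cr}_k$.

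Suppose $I_0=I_1=\varnothing$, and put $y=(\sqrt{-1}\,X_0+X_1)/X_2$. Then $P_2(x)/y=(\sqrt{-1}\,X_0-X_1)/X_2$. The function field is $k(x,y)$, and the group is generated by
$$x\mapsto-x,\qquad x\mapsto x^{-1},\qquad y\mapsto-y,\qquad y\mapsto P_2(x)/y. \tag{3}$$
These are the groups called c₁) in the arXiv version of [B1].

**Proposition 4.2.–** *A group of type* c₁) *is never conjugate to one of type* c₂). *It is conjugate to a group of the form* (3) *if and only if at most one of the sets $I_0,I_1,I_2$ is nonempty.*

*Proof*: As in [B1, §4], we look at fixed curves. Let $\nu(G)$ be the number of elements $g\ne1$ which fix pointwise a non-rational irreducible curve on a smooth projective model. Birational maps between smooth projective surfaces contract only rational curves, so $\nu(G)$ is a conjugacy invariant. In type c₂) we have $\nu(G)\geq5$, because changing the sign of $X_i$ fixes the genus $1$ curve $X_i=0$.

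In type c₁), take a model on which $x$ is a morphism. A non-rational curve dominates the $x$-line. An element $g\neq1$ fixing it pointwise must therefore fix $x$, so it is the sign change of one coordinate, say $X_0$. Its fixed locus on the generic fibre is $X_0=0$, which gives the curve $w^2=-P_1(x)P_2(x)$.

Put $n=|I_1\cup I_2|$. The polynomial $x^{2n}P_1P_2$ has degree $4n$ and simple roots. Our curve thus has genus $2n-1$ if $n>0$, and splits into two rational curves if $n=0$. Hence $\nu(G)$ is $0$, $2$ or $3$, according as none, one, or at least two of the $I_i$ are nonempty. Together with (4.1), this proves both assertions. ∎

For instance, $I_0=\varnothing$, $I_1=\{a\}$, $I_2=\{b\}$ gives a group missing from the list in the arXiv version of [B1]. The omission comes from Lemma 2.1 there, which overlooks the subgroups $(\mathbb Z/2)^2$ of $PGL_2(k(x))$ containing no conjugate of $z\mapsto-z$.

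*Remark* 4.3.– One recovers the coordinates used in [E] as follows. By Tsen's theorem the conic $\sum P_iX_i^2=0$ is already a projective line over $k(u)$. Choose a coordinate $y$ on it such that one of the sign changes exchanges $0$ and $\infty$, hence reads $y\mapsto\alpha/y$ with $\alpha\in k(u)^*$. A second sign change is a different involution commuting with the first. It therefore has the form $y\mapsto(ay-b\alpha)/(by-a)$, with $a,b\in k(u)$ and $a^2\neq \alpha b^2$.
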